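\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{longtable}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Analytic structure in positive characteristic]{Valued fields of positive characteristic with analytic structure}
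\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C60, 12J10, 32P05; Secondary 03D35, 03E15, 12L05}
\keywords{analytic structure, subanalytic sets, positive characteristic, additive polynomials, tame fields, undecidability.}

\begin{document}

\begin{abstract}
Complete valued fields of characteristic zero remain well behaved when one adds restricted analytic functions to the language. We prove that the opposite happens for every imperfect complete field $K$: each closed separable subset of $K^n$ becomes first order definable. In particular, the definable sets of $\FF_p((t))$ with analytic structure are exactly the projective sets, so the theorem of Denef and van den Dries has no analogue for this field. One explicit power series is enough to interpret second order arithmetic. We also show that the Ax--Kochen--Ersov principle for tame fields fails in the presence of analytic structure.
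\end{abstract}

\maketitle

\section{Introduction}

Gabrielov's theorem of the complement~\cite{Gab} implies that first order logic creates no pathologies out of restricted real analytic functions. Denef and van den Dries~\cite{DvdD} reproved this theorem and established its $p$-adic counterpart, using Weierstrass division to make a quantified variable occur only polynomially. Their method has grown into a general theory of valued fields with analytic structure, see e.g.~\cite{vdD,Lip,CLR,CL,BvdD}, and these fields are among the main examples of Hensel minimality~\cite{CHR,CHRV,Clu}. Our starting point is the work of Nguyen, Stout and Vermeulen~\cite{NSV} on real analytic structure. It reaches three conclusions which are typical for the subject: definable sets are geometrically well behaved, the analytic functions induce no new structure on the value group, and an Ax--Kochen--Ersov principle holds.

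Apart from the algebraically closed case~\cite{Lip}, the theorems just cited concern fields of characteristic zero. Yet Weierstrass division works in every characteristic. This suggests that the only obstacle in characteristic $p$ is our poor understanding of the pure valued fields. One would then expect a first order theory of subanalytic sets over $\FF_p((t))$ to emerge eventually. One would also expect analytic versions of the Ax--Kochen--Ersov theorems that are already available in characteristic $p$, such as Kuhlmann's theorem on tame fields~\cite{Kuh}. In this article we show that both expectations are false.

By a \emph{complete field} we mean a field which is complete for a non-trivial, real-valued, non-archimedean absolute value. For such a field $K$, let $K_\an$ be the valued field $K$ expanded by the functions $\cO_K^n\to K$ given by power series whose coefficients tend to zero. We call a subset of $K^n$ \emph{separable} if it has a countable dense subset. Our main theorem is as follows.

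\begin{theorem}\label{thm:closed}
Let $K$ be an imperfect complete field. Then every closed separable subset of $K^n$ is definable in $K_\an$.
\end{theorem}

There is no assumption on the residue field, the value group or the degree of imperfection. The theorem applies for example to $k((t))$, for every field $k$ of positive characteristic. For local fields it leads to a complete description of the definable sets.

\begin{cor}\label{cor:projective}
Let $K$ be an imperfect complete field.
\begin{enumerate}
\item Every countable subset of $K^n$ is definable in $K_\an$. In particular, if the value group is $\ZZ$ then every subset of $\ZZ^n$ is definable.
\item The structure $K_\an$ interprets second order arithmetic.
\item Suppose that $K$ has a countable dense subset, for instance that $K$ is a local field of positive characteristic. Then the sets definable in $K_\an$ are exactly the projective sets, and no expansion of $K_\an$ by Borel functions and relations is model complete.
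\end{enumerate}
\end{cor}

So the theorem of the complement fails over $\FF_p((t))$, and it cannot be repaired by adding power predicates, $\lambda$-functions or any other Borel primitives. Likewise, no notion of minimality in positive characteristic which limits the definable subsets of the line to a geometric class can accommodate the analytic structure of an imperfect complete field.

For $\FF_p((t))$ we give a second, independent argument, which needs only one explicit function.

\begin{theorem}\label{thm:explicit}
Consider the valued field $\FF_p((t))$ with a constant for $t$ and with the function on $\FF_p[[t]]$ given by
\[
f(y)=\sum_{n\geq 0} t^{p^n}y^{np^{n+1}}.
\]
This structure defines the set $t^\ZZ$ and interprets second order arithmetic.
\end{theorem}

It is classical that $\FF_p((t))$ becomes undecidable when a predicate for the powers of $t$ is added~\cite{BDL,Phe}, and related results on power series rings are due to Cherlin~\cite{Che}. The new point is that an analytic function already defines this predicate. The construction also says something in characteristic zero. Let $g(T,Y)=\sum_{n\geq 0}T^{p^n}Y^{np^{n+1}}$, which converges on $\cM_L\times \cO_L$ for every finite extension $L$ of $\QQ_p$.

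\begin{cor}\label{cor:padic}
The set of sentences in the language of valued fields expanded by $g$ which hold in all finite extensions of $\QQ_p$ is undecidable.
\end{cor}

Kartas~\cite{Kar} proved a result of this kind for the language with a cross-section, also by passing to positive characteristic.

The proof of Theorem~\ref{thm:closed} has two steps. The first one, in Section~\ref{sec:additive}, concerns an additive series $\sum_i u_ix^{p^i}$. Modulo elements of the form $w^p-w$ over the perfect closure, such a series behaves like multiplication by $\sum_i u_i^{1/p^i}$. We show that the size of this last expression is detected by asking whether all values of the series on $\cO_K$ are of the form $w^p-w$ in $K$. A single universal quantifier thus gives access to $p$-power roots of unbounded depth, which Weierstrass preparation does not control. For a series with large gaps we obtain a definable set whose large elements are close to $p^n$-th powers, with $n$ growing with the size of the element. In the second step we let the coefficients depend on a parameter $c$, in such a way that this growth is interrupted infinitely often when $c$ belongs to a prescribed countable set. Comparison with a fixed series then recovers the closure of that set.

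The expression $\sum_i u_i^{1/p^i}$ also causes trouble over perfect fields. Tame fields form the standard class of valued fields in characteristic $p$ for which an Ax--Kochen--Ersov principle is known. Our last result shows that this principle has no analytic version. The language $\cL_\an(F)$ contains the restricted analytic functions with coefficients in $F$, see Section~\ref{sec:analytic}.

\begin{theorem}\label{thm:AKE}
Let $F$ be a complete tame field of characteristic $p$ whose residue field has a finite extension of degree divisible by $p$, for instance $F=\FF_p((t^\QQ))$. Then there are tame fields $F\subset K_1\subset K_2$ with $F$-analytic structure such that
\begin{enumerate}
\item $K_1$ is an $\cL_\an(F)$-substructure of $K_2$ with the same value group and residue field,
\item $K_1\preccurlyeq K_2$ as valued fields,
\item $K_1$ and $K_2$ are not elementarily equivalent in $\cL_\an(F)$.
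\end{enumerate}
\end{theorem}

For a tame field, the condition on the residue field says exactly that Kaplansky's hypothesis fails. We stress that our arguments need transcendental functions, and that they do not decide whether the pure field $\FF_p((t))$ is decidable.

\section{Preliminaries}

\subsection{Analytic structure}\label{sec:analytic}

We write $\cO_K$ and $\cM_K$ for the valuation ring of a valued field $K$ and its maximal ideal. For a complete field $F$, let $F\langle X_1,\dots,X_n\rangle$ be the ring of power series over $F$ whose coefficients tend to zero. The following notion goes back to~\cite{vdD}, see also~\cite{CL,BvdD}.

\begin{defn}
Let $F$ be a complete field and let $K$ be a valued field extension of $F$, of any rank. An \emph{$F$-analytic structure} on $K$ consists of $F$-algebra morphisms from $F\langle X_1,\dots,X_n\rangle$ to the ring of functions $\cO_K^n\to K$, one for each $n$, with the following properties. The variable $X_i$ is sent to the $i$-th coordinate function, series with coefficients in $\cO_F$ take values in $\cO_K$, and substitution of such series corresponds to composition of functions.
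\end{defn}

The language $\cL_\an(F)$ is obtained from $\cL_\val=\{0,1,+,\cdot,\cO\}$ by adding a function symbol for each element of each ring $F\langle X_1,\dots,X_n\rangle$. These symbols are interpreted as zero outside $\cO_K^n$. A complete field $K$ has a $K$-analytic structure given by summing power series, and $K_\an$ is the resulting $\cL_\an(K)$-structure. Taking $n=0$ shows that all elements of $K$ are named in $K_\an$.

\begin{example}\label{ex:hahn}
Let $F$ be a complete field and let $H=F((s^\QQ))$ be the field of Hahn series, with $s$-adic valuation $\ord$. For $c\in H$ write $c=c^-+c_0+c^+$, where $c_0\in F$ is the constant term and $c^-$, $c^+$ collect the terms with negative and positive exponents. We consider $H$ as a valued field with valuation ring
\[
\cO_H=\{c\in H\mid c^-=0,\ c_0\in\cO_F\}.
\]
For $h\in F\langle X_1,\dots,X_n\rangle$, expand $h(X+Y)=\sum_\nu h^{[\nu]}(X)Y^\nu$. For $x\in\cO_H^n$ put
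\[
h(x)=\sum_\nu h^{[\nu]}(x_0)\,(x^+)^\nu,
\]
which converges with respect to $\ord$. Taylor expansion is compatible with sums, products and substitution, so this is an $F$-analytic structure on $H$.
\end{example}

\subsection{Imperfect fields}\label{sec:imperfect}

Let $K$ be a field of characteristic $p$ and write $\wp(w)=w^p-w$. If $q$ is a power of $p$, then $K^{(q)}$ denotes the subfield of $q$-th powers. We will often use that
\begin{equation}\label{eq:frob}
c^{q}-c\in\wp(K)\quad\text{for all }c\in K.
\end{equation}
If $K$ is complete then moreover
\begin{equation}\label{eq:hensel}
\cM_K\subset\wp(K),
\end{equation}
because $c=\wp(-\sum_{n\geq 0}c^{p^n})$ for $\abs{c}<1$.

Now let $K$ be complete and imperfect. The subfield $K^{(p)}$ is complete, hence closed. Define
\[
\norm{a}=\inf_{c\in K}\abs{a-c^p}.
\]
This function satisfies the ultrametric inequality and vanishes exactly on $K^{(p)}$. Moreover $\norm{a}\leq\abs{a}$ and $\norm{c^pa}=\abs{c}^p\norm{a}$. We fix an element $t\in K\setminus K^{(p)}$ with $\abs{t}<1$ and put $\kappa=\norm{t}$, so that $0<\kappa<1$. It is convenient to measure large elements by
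\[
\deg a=\frac{\log\abs{a}}{\log\abs{t^{-1}}},
\]
with $\deg 0=-\infty$. Thus $\deg t=-1$. We use the same notation on the perfect closure of $K$, to which the absolute value extends uniquely.

\begin{lem}\label{lem:basic}
For all $x,y,u\in K$ the following hold.
\begin{enumerate}
\item $\kappa\max(\abs{x},\abs{y})^p\leq\abs{x^p+ty^p}\leq\max(\abs{x},\abs{y})^p$.
\item $\max(\norm{u},\norm{tu})\geq\kappa\abs{u}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The upper bound is clear. We have $\abs{x^p+ty^p}\geq\norm{ty^p}=\kappa\abs{y}^p$. It follows that $\abs{x}^p\leq\max(\abs{x^p+ty^p},\abs{y}^p)\leq\kappa^{-1}\abs{x^p+ty^p}$.

(2) Take $c,d\in K$ and put $\mu=\max(\abs{u-c^p},\abs{tu-d^p})$. Then $\kappa\abs{c}^p\leq\abs{tc^p-d^p}\leq\mu$, and hence $\abs{u}\leq\max(\mu,\abs{c}^p)\leq\kappa^{-1}\mu$. Now take the infimum over $c$ and $d$.
\end{proof}

\subsection{Tame fields}

A valued field of characteristic $p$ is \emph{tame} if it is perfect, henselian and defectless, see~\cite[Sec.~3]{Kuh}. We need two results of Kuhlmann.

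\begin{theorem}[{\cite[Lem.~3.7 and Thm.~1.4]{Kuh}}]\label{thm:kuhlmann}
Let $L$ be a tame field and let $K$ be a subfield of $L$.
\begin{enumerate}
\item If $K$ is relatively algebraically closed in $L$ and the residue field extension is algebraic, then $K$ is tame.
\item If $K$ is tame and the extensions of value groups and of residue fields are elementary, then $K\preccurlyeq L$ in $\cL_\val$.
\end{enumerate}
\end{theorem}

\subsection{Notation}

The following symbols keep their meaning throughout.

\begin{longtable}{p{2.5cm}p{9.3cm}}
$\wp$ & the map $w\mapsto w^p-w$ \\
$K^{(q)}$ & the subfield of $q$-th powers in $K$ \\
$\norm{a}$ & the distance from $a$ to $K^{(p)}$ \\
$t,\ \kappa$ & an element of $\cM_K\setminus K^{(p)}$, and the number $\norm{t}$ \\
$\deg a$ & the logarithm of $\abs{a}$ in base $\abs{t^{-1}}$ \\
$q_j$ & the number $p^{2^j}$ for $j\geq 0$, so that $q_{j+1}=q_j^2$ \\
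$[a]_i$ & the coefficient of $t^i$ in $a\in\FF_p((t))$
\end{longtable}

\section{Analysing additive series}\label{sec:additive}

In the first two subsections $K$ is an imperfect complete field, with $t$ and $\kappa$ as in Section~\ref{sec:imperfect}. The third subsection deals with perfect fields.

\subsection{The adjoint of an additive polynomial}

To an additive polynomial $P(X)=\sum_{i=0}^N u_iX^{p^i}$ over $K$ we attach the element
\[
P^*=\sum_{i=0}^N u_i^{1/p^i}
\]
of the perfect closure of $K$. This is the value at $1$ of the classical adjoint of $P$. Adjoints of additive power series are studied by Poonen in~\cite{Poo}. The next lemma bounds $P^*$ in terms of a first order property of $P$. The bound has to depend only mildly on $N$.

\begin{lem}\label{lem:adjoint}
There is a constant $\gamma>0$, depending only on $K$ and $t$, with the following property. If $N\geq 1$ and $P(X)=\sum_{i=0}^N u_iX^{p^i}$ satisfies $P(\cO_K)\subset\wp(K)$, then $\deg P^*\leq\gamma N$.
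\end{lem}

\begin{proof}
Let $i\geq 1$ and $c\in K$. Replacing $(u_{i-1},u_i)$ by $(u_{i-1}+c,\,u_i-c^p)$ subtracts $\wp(cX^{p^{i-1}})$ from $P$ and leaves $P^*$ unchanged. Since $\kappa<1$ and $K^{(p)}$ is closed, we can choose $c$ with $\abs{u_i-c^p}\leq\kappa^{-1}\norm{u_i}$. Doing this for $i=N,\dots,1$ in turn, we may assume that $\norm{u_i}\geq\kappa\abs{u_i}$ for all $i\geq 1$. We may also assume that $P\neq 0$.

By Lemma~\ref{lem:basic}(2) there is $e\in\{0,1\}$ with $\norm{t^eu_0}\geq\kappa\abs{t^eu_0}$. Then every element $x=t^{e+pm}$ with $m\in\NN$ satisfies
\[
\norm{u_ix^{p^i}}\geq\kappa\,\abs{u_ix^{p^i}}\qquad\text{for }i=0,\dots,N.
\]
For those $i$ with $u_i\neq 0$, the numbers $\log\norm{u_ix^{p^i}}$ are affine functions of $m$ with distinct slopes $p^{i+1}\log\abs{t}$. Their maximum is a convex function with at most $N$ break points. So we can choose $m\in\{0,\dots,N\}$ such that the maximum is attained for only one $i$. For the corresponding $x$ we get
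\[
\norm{P(x)}=\max_i\norm{u_ix^{p^i}}\geq\kappa\mu,\qquad\text{where }\mu=\max_i\abs{u_ix^{p^i}}.
\]

On the other hand $P(x)=w^p-w$ for some $w\in K$. If $\abs{w}>1$ then $\abs{w}^p=\abs{P(x)}\leq\mu$. Therefore
\[
\kappa\mu\leq\norm{P(x)}=\norm{w}\leq\abs{w}\leq\max(1,\mu^{1/p}),
\]
which gives $\mu\leq\kappa^{-2}$. Hence $\abs{u_i^{1/p^i}x}\leq\kappa^{-2}$ for all $i$, and so $\abs{P^*}\leq\kappa^{-2}\abs{t}^{-1-pN}$. Thus $\gamma=p+1+2\log\kappa/\log\abs{t}$ works.
\end{proof}

\subsection{Detecting high powers}

Recall that $q_j=p^{2^j}$.

\begin{defn}
A \emph{lacunary series} over $K$ is a series $E(X)=\sum_{j\geq 0}e_jX^{q_j}$ with $e_j\in\cO_K\cap K^{(q_j)}$ and $e_j\to 0$. For such a series we put
\[
V(E)=\{a\in K\mid \exists b\in K\ \forall x\in\cO_K:\ aE(x)-bx\in\wp(K)\}.
\]
\end{defn}

The set $V(E)$ is definable in $K_\an$. For a given $a$, only finitely many terms of $aE(x)$ matter modulo $\wp(K)$. If the last of these has index $j$, then membership in $V(E)$ lies between being a $q_j$-th power and being near a $q_{j-2}$-th power.

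\begin{prop}\label{prop:powers}
Let $E=\sum_i e_iX^{q_i}$ be a lacunary series, let $j\geq 2$, and let $a\in K$ satisfy $\abs{e_ia}<1$ for all $i>j$.
\begin{enumerate}
\item If $a\in K^{(q_j)}$, then $a\in V(E)$.
\item If $a\in V(E)$ and $e_{j-1}\neq 0$, then there is $a'\in K^{(q_{j-2})}$ with
\[
\deg(a-a')\leq-\deg e_{j-1}+\max\Big(\gamma\,2^jq_{j-1},\ \frac{\deg a}{q_{j-1}}\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in\cO_K$ the tail $\sum_{i>j}e_iax^{q_i}$ lies in $\cM_K$, so by~\eqref{eq:hensel} we may ignore it.

(1) The elements $b_i=(e_ia)^{1/q_i}$ with $i\leq j$ lie in $K$, and $e_iax^{q_i}-b_ix\in\wp(K)$ by~\eqref{eq:frob}. So $b=\sum_{i\leq j}b_i$ shows that $a\in V(E)$.

(2) Let $b$ witness that $a\in V(E)$. The additive polynomial
\[
P(X)=\sum_{i\leq j}e_iaX^{q_i}-bX
\]
maps $\cO_K$ into $\wp(K)$, so $\deg P^*\leq\gamma2^j$ by Lemma~\ref{lem:adjoint}. Put
\[
w=b-\sum_{i\leq j-2}(e_ia)^{1/q_i}.
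\]
Then $w^{q_{j-2}}\in K$, and since $q_{j-1}=q_{j-2}^2$ it follows that $w^{q_{j-1}}\in K^{(q_{j-2})}$. By the definition of $P^*$ we have
\[
(e_{j-1}a)^{1/q_{j-1}}-w=P^*-(e_ja)^{1/q_j}.
\]
Raise this to the power $q_{j-1}$. Using $\abs{e_j}\leq 1$ and $q_j=q_{j-1}^2$, we find
\[
\deg(e_{j-1}a-w^{q_{j-1}})\leq\max\Big(\gamma\,2^jq_{j-1},\ \frac{\deg a}{q_{j-1}}\Big).
\]
As $e_{j-1}\in K^{(q_{j-2})}$, the element $a'=w^{q_{j-1}}/e_{j-1}$ is as required.
\end{proof}

\subsection{The adjoint over Hahn series}

Over a perfect field one expects $V(E)$ to be the whole field. Whether this is true depends on the existence of an infinite sum of $p$-power roots. Sums such as $\sum_n s^{-1/p^n}$ were considered by Abhyankar~\cite{Abh}, and Kedlaya~\cite{Ked} has described which generalized power series are algebraic. We only need a simple case, which we prove directly.

\begin{prop}\label{prop:hahn}
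Let $F$ be a perfect complete field of characteristic $p$ with $\wp(F)\neq F$. Take $z\in F$ with $0<\abs{z}<1$, put $E(X)=\sum_{j\geq 0}(zX)^{q_j}$, and let $\sigma$ be the sentence
\[
\forall a\ \exists b\ \forall x\in\cO\ \exists w:\ aE(x)-bx=w^p-w.
\]
\begin{enumerate}
\item The field $H=F((s^\QQ))$ of Example~\ref{ex:hahn} satisfies $\sigma$.
\item Let $K$ be a subfield of $H$ which contains $F$ and all rational powers of $s$, is closed under $E$, and consists of elements algebraic over $F((s))$. Then $K$ does not satisfy $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c\in H$. For each $\delta>0$, only finitely many of the series $(c^-)^{1/p^n}$ have a term of exponent below $-\delta$. So any subfamily of these series is summable in $H$. In particular $c^-=\wp(\sum_{n\geq 1}(c^-)^{1/p^n})$. We also have $c^+=\wp(-\sum_{n\geq 0}(c^+)^{p^n})$, and $\wp(w)_0=\wp(w_0)$ for all $w\in H$. Hence
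\begin{equation}\label{eq:constant}
c\in\wp(H)\iff c_0\in\wp(F).
\end{equation}

(1) Given $a\in H$, choose $J$ such that $\abs{z^{q_j}a_0}<1$ for all $j>J$, and put
\[
b(a)=z\sum_{j\leq J}a_0^{1/q_j}+z\sum_{j\geq 0}(a^-)^{1/q_j}.
\]
Let $x\in\cO_H$. Then $E(x)=E(x_0)+\sum_j(zx^+)^{q_j}$. Write $d_j\in F$ for the constant term of $z(a^-)^{1/q_j}x^+$, which is zero for large $j$. We compute
\[
(aE(x))_0=a_0E(x_0)+\sum_jd_j^{q_j},\qquad (b(a)x)_0=zx_0\sum_{j\leq J}a_0^{1/q_j}+\sum_jd_j.
\]
By~\eqref{eq:frob} and~\eqref{eq:hensel}, these two elements are congruent modulo $\wp(F)$. So $aE(x)-b(a)x\in\wp(H)$ by~\eqref{eq:constant}.

(2) Suppose that $b\in K$ satisfies $s^{-1}E(x)-bx\in\wp(K)$ for all $x\in\cO_K$. By the proof of (1), the element $u=b-b(s^{-1})$ satisfies $u\,\cO_K\subset\wp(H)$. We claim that $u^-=0$. Otherwise the leading term of $u$ is $cs^{-r}$ with $c\in F^\times$ and $r>0$. Take $d\in F\setminus\wp(F)$ and $x=dc^{-1}s^r\in\cO_K$. Then $ux$ has constant term $d$, contradicting~\eqref{eq:constant}.

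It follows that $\beta=b/z$ satisfies $\beta^-=\sum_{j\geq 0}s^{-1/q_j}$. Since $\beta$ is algebraic over $F((s))$, there is a relation
\[
\sum_{i=0}^N c_i\beta^{p^i}=0
\]
with $c_i\in F[[s]]$, in which some $c_k$ has a non-zero constant term. Choose $j$ with $2^{j-1}>N$, and consider the coefficient of $s^{-p^k/q_j}$ on the left hand side. Only the products $c_i(\beta^-)^{p^i}$ can contribute to it. Their exponents have the form $m-p^i/q_l$ with $m\in\NN$.

If $m-p^i/q_l=-p^k/q_j$, then $p^i/q_l$ is not an integer, so it is smaller than $1$. Thus $m=0$ and $2^l-i=2^j-k$. By the choice of $j$, this forces $l=j$ and $i=k$. The coefficient is therefore the constant term of $c_k$, a contradiction.
\end{proof}

\section{A universal family of clopen sets}\label{sec:clopen}

In this section $K=\FF_p((t))$, and $f$ is the function from Theorem~\ref{thm:explicit}. We show that all clopen subsets of $\cO_K$ belong to one definable family.

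\subsection{The constant term}

The first part of the following lemma is well known; the underlying decomposition of $K$ plays a central role in~\cite{Kuh01}. The second part is a truncated version.

\begin{lem}\label{lem:constant}
\begin{enumerate}
\item An element $a\in K$ satisfies $[a]_0=0$ if and only if there are $u_0,\dots,u_{p-1}\in K$ with $a=\sum_{j<p}t^ju_j^p-u_0$.
\item Let $m\geq 1$ and $R=\FF_p[t]/(t^{pm+1})$. An element $a\in R$ satisfies $[a]_{pm}=0$ if and only if there are $u_0,\dots,u_{p-1}\in R$ with $a=\sum_{j<p}t^ju_j^p-t^{(p-1)m}u_0$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the elements of the given form make up an additive group $G$. The coefficient in question vanishes on $G$: it is zero for $t^ju_j^p$ when $0<j<p$, and it takes the same value on the two terms involving $u_0$.

In (1), the group $G$ contains $\cM_K$ by~\eqref{eq:hensel}. It also contains $t^i$ for $p\nmid i$, and $t^{pi}-t^i$ for all $i$. So it contains $t^i$ for every $i<0$, and the claim follows.

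In (2), the group $G$ contains $t^i$ for $p\nmid i$. It also contains $t^{pi}-t^{(p-1)m+i}$ for $0\leq i<m$, where $pi<(p-1)m+i<pm$. By descending induction it contains $t^i$ for every $0\leq i<pm$.
\end{proof}

\subsection{Interleaving digits}

The value $f(y)$ stores the digits of all powers of $y$ in disjoint positions. This lets us apply the non-archimedean Weierstrass theorem of Dieudonn\'e and Kaplansky~\cite{Kap}: every continuous function $\cO_K\to K$ is a uniform limit of polynomials over $K$.

\begin{prop}\label{prop:clopen}
The sets
\[
U_a=\{y\in\cO_K\mid [af(y)]_0=0\},\qquad a\in K,
\]are exactly the clopen subsets of $\cO_K$. Each of them is obtained from some $a\in\FF_p[t^{-1}]$.
\end{prop}

\begin{proof}
The sets $U_a$ are clopen because $f$ is continuous. For $y\in\cO_K$ we have
\[
f(y)=\sum_{n\geq 0}\sum_{i\geq 0}[y^n]_i\,t^{p^n(1+pi)},
\]
and the exponents $p^n(1+pi)$ are pairwise distinct. Hence
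\[
[y^n]_i=[t^{-p^n(1+pi)}f(y)]_0.
\]
Let $U\subset\cO_K$ be clopen, and let $\chi\colon\cO_K\to\FF_p$ be the characteristic function of its complement. Choose a polynomial $Q=\sum_nQ_nY^n$ over $K$ with $Q(y)-\chi(y)\in\cM_K$ for all $y\in\cO_K$. Then
\[
\chi(y)=[Q(y)]_0=\sum_{n,i\geq 0}[Q_n]_{-i}\,[y^n]_i=[af(y)]_0,
\]
where $a$ is the finite sum $\sum_{n,i\geq 0}[Q_n]_{-i}\,t^{-p^n(1+pi)}$. So $U=U_a$.
\end{proof}

\section{Proofs of our main results}

\subsection{Closed sets}

We first deduce the main theorem from Proposition~\ref{prop:powers}.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemma~\ref{lem:basic}(1) and completeness, the additive map $(x,y)\mapsto x^p+ty^p$ is a homeomorphism from $K^2$ onto a closed subset of $K$. Iterating gives a definable closed embedding $K^n\to K$, so we may assume that $n=1$. If $S\subset K$ is closed and separable, then so are $S\cap\cO_K$ and $\{0\}\cup\{1/s\mid s\in S\setminus\cO_K\}$. It therefore suffices to define a non-empty closed separable set $S\subset\cO_K$.

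Let $S_0$ be a countable dense subset of $S$. Choose a sequence $(c_j)_{j\geq 0}$ in $S_0$ such that for every $s\in S_0$ there are infinitely many $j$ with
\[
c_{j-4}=c_{j-3}=\dots=c_j=s.
\]
For $c\in\cO_K$ consider the lacunary series
\[
E_c(X)=\sum_{j\geq 0}\big(t(c-c_j)\big)^{q_j}X^{q_j},\qquad \tilde E(X)=\sum_{j\geq 0}t^{q_{j+2}}X^{q_j}.
\]
The map $(c,x)\mapsto E_c(x)$ is given by an element of $K\langle Y,X\rangle$. So the sets $V(E_c)$ form a definable family.

Call $a,a'\in K\setminus\cO_K$ \emph{close} if $\abs{a-a'}^2\leq\abs{a}$. Close elements have the same absolute value, and closeness is a definable equivalence relation. Let $D$ be the set of those $c\in\cO_K$ for which $V(E_c)$ contains elements of arbitrarily large absolute value that are not close to any element of $V(\tilde E)$. This set is definable. We will show that $S_0\subset D\subset S$. Then $S$ is the closure of $D$, and hence definable.

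Say that $a$ has \emph{level $j$} if $q_j\leq\deg a<q_{j+1}$. For such an $a$, the coefficients $\tilde e_i=t^{q_{i+2}}$ of $\tilde E$ satisfy $\abs{\tilde e_ia}<1$ for all $i>j-2$. We apply Proposition~\ref{prop:powers} with $j-2$ in place of $j$. The bound in its second part becomes
\[
q_{j-1}+\max\Big(\gamma\,2^{j-2}q_{j-3},\ \frac{\deg a}{q_{j-3}}\Big).
\]
Since $\deg a\geq q_{j-1}^2$, this is at most $\frac12\deg a$ once $j$ is large. So for all large $j$ we have the following.
\begin{enumerate}
\item[(a)] Every element of $K^{(q_{j-2})}$ of level $j$ lies in $V(\tilde E)$.
\item[(b)] Every element of $V(\tilde E)$ of level $j$ is close to an element of $K^{(q_{j-4})}$.
\end{enumerate}

We prove that $D\subset S$. Let $c\in\cO_K\setminus S$. As $S$ is closed, there is $\delta\geq 0$ with $\deg(c-c_i)\geq-\delta$ for all $i$. The coefficients $e_i$ of $E_c$ therefore satisfy
\[
-(1+\delta)q_i\leq\deg e_i\leq-q_i.
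\]
Let $a\in V(E_c)$ have level $j\geq 2$. Then $\abs{e_ia}<1$ for $i>j$, and Proposition~\ref{prop:powers}(2) gives $a'\in K^{(q_{j-2})}$ with
\[
\deg(a-a')\leq(1+\delta)q_{j-1}+\max\Big(\gamma\,2^jq_{j-1},\ \frac{\deg a}{q_{j-1}}\Big).
\]
If $j$ is large, then the right hand side is at most $\frac12\deg a$. In that case $a'$ is close to $a$ and has level $j$, so $a'\in V(\tilde E)$ by (a). Thus $c\notin D$.

We prove that $S_0\subset D$. Let $s\in S_0$, and let $j$ be large with $c_{j-4}=\dots=c_j=s$. Write $q=q_{j-5}$ and $m=q_j/q$, and put
\[
a=(t^{1-pm})^{q}.
\]
Then $\deg a=pq_j-q$, so $a$ has level $j$. The coefficients $e_i$ of $E_s$ vanish for $j-4\leq i\leq j$, and hence $\abs{e_ia}<1$ for all $i>j-5$. As $a\in K^{(q_{j-5})}$, Proposition~\ref{prop:powers}(1) shows that $a\in V(E_s)$.

The distance from $a$ to $K^{(pq)}$ equals
\[
\norm{t^{1-pm}}^q=\kappa^q\abs{t}^{-pmq}\geq\kappa^q\abs{a}.
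\]
Since $\deg a\geq q_j=q^{32}$, this is larger than $\abs{a}^{1/2}$ when $j$ is large. Now $K^{(q_{j-4})}\subset K^{(pq)}$, so $a$ is not close to any element of $K^{(q_{j-4})}$. By (b), it is not close to any element of $V(\tilde E)$. There are infinitely many such $j$, and so $s\in D$.
\end{proof}

\begin{remark}
Both series in this proof converge on polydiscs of radius larger than $1$. Indeed, the $j$-th term of $E_Y(X)$ has total degree at most $2q_j$ and coefficients of absolute value at most $\abs{t}^{q_j}$, and $\tilde E$ is entire. So Theorem~\ref{thm:closed} remains true if one only allows overconvergent power series.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:projective}]
(1) A countable set $\{x_m\mid m\in\NN\}\subset K^n$ is the projection of the closed countable set $\{(x_m,t^{-m})\mid m\in\NN\}$. For the statement about the value group, lift a subset of $\ZZ^n$ to a countable subset of $K^n$.

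(2) Represent $m\in\NN$ by $t^m$. The set $t^\NN$ and the graphs of addition and multiplication of exponents are definable by (1). The closure of $\FF_p[t]$ in $K$ is a copy of $\FF_p[[t]]$, which is definable by Theorem~\ref{thm:closed}. The set
\[
\{(t^m,y)\mid m\in\NN,\ y\in\FF_p[[t]],\ [y]_m\neq 0\}
\]
is separable and closed in $K^\times\times K$, so it is definable as well. It allows us to quantify over all subsets of $\NN$.

(3) Now $K$ is an uncountable Polish space, and we use basic descriptive set theory as in~\cite[Sec.~7, 14 and 37]{Kec}. The functions and relations of $K_\an$ are Borel, so all definable sets are projective.

For the converse, the set $Z=\FF_p[[t]]\setminus\FF_p[t]$ is definable by the above. It is the complement of a countable dense subset of a Cantor space, and hence homeomorphic to the Baire space. So every $\mathbf{\Sigma}^1_1$ subset of $K^n$ is the projection of a relatively closed subset of $K^n\times Z$, and is therefore definable by Theorem~\ref{thm:closed}. All projective sets arise from these by taking complements and projections.

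Finally, in an expansion by Borel functions and relations, every existentially definable set is $\mathbf{\Sigma}^1_1$. Not all projective sets are $\mathbf{\Sigma}^1_1$, so such an expansion is not model complete.
\end{proof}

\subsection{Local fields}

We return to $K=\FF_p((t))$ and the notation of Section~\ref{sec:clopen}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemma~\ref{lem:constant}(1), the relation $y\in U_a$ is definable from $t$ and $f$. We claim that for $y\in\cO_K$,
\[
y\in t^\NN\cup\{0\}\iff\forall a\ \big((1\in U_a\wedge tU_a\subset U_a)\to y\in U_a\big).
\]
The implication from left to right holds because $U_a$ is closed. Conversely, suppose that $y\notin t^\NN\cup\{0\}$. For large $m$, the clopen set $t^\NN+t^m\cO_K$ does not contain $y$. This set contains $1$ and is stable under multiplication by $t$, and it has the form $U_a$ by Proposition~\ref{prop:clopen}. This proves the claim, so $t^\NN$ and $t^\ZZ$ are definable.

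Represent $m\in\NN$ by $t^m$, so that addition is definable. An element $y\in\cO_K$ codes the set $\{m\in\NN\mid[t^{-m}y]_0\neq 0\}$, and every subset of $\NN$ has a code. Now $m$ divides $m'$ if and only if every set which contains $0$ and is closed under adding $m$ also contains $m'$. By J.~Robinson~\cite{Rob}, multiplication is definable from addition and divisibility.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:padic}]
Let $L$ be a finite extension of $\QQ_p$. For parameters $\pi\in\cM_L$ and $\rho,\delta,\alpha_0,\alpha_1\in\cO_L$, define
\[
G=\Big\{\sum_{j<p}\pi^ju_j^p-\rho u_0+pw\ \Big|\ u_0,\dots,u_{p-1},w\in\cO_L\Big\}.
\]
Consider the set $\{y\in\cO_L\mid\alpha_0\,g(\pi,y)\in G\}$ modulo the ideal $(p,\delta)$, with the binary relation
\[
\alpha_1\,g(\pi,y_1^p+\pi y_2^p)\in G.
\]
Call the parameters \emph{admissible} if this set is non-empty and the relation is well-defined on the quotient. This is a first order condition. Admissible parameters give a finite structure with one binary relation, since $\cO_L/(p)$ is finite.

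We claim that every such finite structure $\Gamma$ arises in this way. Identify the universe of $\Gamma$ with a subset of $\FF_p[t]/(t^r)$ for some $r\geq 1$, and let $W_0\subset\FF_p[[t]]$ be its preimage. Split $W_0^2$ into the pairs which lie over the relation of $\Gamma$ and those which do not. The images of these two sets under $(y_1,y_2)\mapsto y_1^p+ty_2^p$ are disjoint and compact. So some clopen set $W_1\subset\FF_p[[t]]$ contains the first image and avoids the second. By Proposition~\ref{prop:clopen} we have $W_i=U_{a_i}$ with $a_0,a_1\in\FF_p[t^{-1}]$.

Choose $m$ such that $pm\geq r$ and $t^{pm}a_i\in\FF_p[t]$ for $i=0,1$. Let $L=\QQ_p(\pi)$, where $\pi^{pm+1}=p$. Then $\cO_L/(p)$ is isomorphic to $R=\FF_p[t]/(t^{pm+1})$ via $\pi\mapsto t$, and $g(\pi,\cdot)$ induces the same function on $R$ as $f$. Take $\rho=\pi^{(p-1)m}$ and $\delta=\pi^r$, and let $\alpha_i$ be a lift of $t^{pm}a_i$. By Lemma~\ref{lem:constant}(2), the set $G$ is the preimage of $\{a\in R\mid[a]_{pm}=0\}$. Since $[t^{pm}a_if(y)]_{pm}=[a_if(y)]_0$, these parameters are admissible and define $\Gamma$.

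A sentence about one binary relation thus holds in all finite structures if and only if, in every $L$, it holds for all admissible parameters. The former property is undecidable by Trakhtenbrot's theorem~\cite{Tra}.
\end{proof}

\subsection{Tame fields}

It remains to turn Proposition~\ref{prop:hahn} into a counterexample to the analytic Ax--Kochen--Ersov principle.

\begin{proof}[Proof of Theorem~\ref{thm:AKE}]
Let $K_2=F((s^\QQ))$ with the valuation and the $F$-analytic structure of Example~\ref{ex:hahn}. Let $K_1$ be the relative algebraic closure of $F((s))$ in $K_2$. Every finite extension of $F((s))$ inside $K_2$ contains $F$ and is complete for $\ord$, so it is closed under all the Taylor expansions of Example~\ref{ex:hahn}. Hence $K_1$ is an $\cL_\an(F)$-substructure of $K_2$. It contains $F$ and all rational powers of $s$, so it has the same value group and residue field as $K_2$. This proves (1).

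The field $K_2$ is perfect. Its valuation is the composition of $\ord$, which is maximal, with the valuation of $F$. Both are henselian and defectless, so $K_2$ is tame. By Theorem~\ref{thm:kuhlmann}, the field $K_1$ is tame as well and (2) holds.

For (3), first suppose that $\wp(F)\neq F$, as is the case for $F=\FF_p((t^\QQ))$. Then the sentence $\sigma$ of Proposition~\ref{prop:hahn} holds in $K_2$ and fails in $K_1$.

In general, the residue field $k$ of $F$ is perfect, so it has a finite Galois extension of degree divisible by $p$. The fixed field $k'$ of a subgroup of order $p$ satisfies $\wp(k')\neq k'$. Let $F'$ be the unramified extension of $F$ with residue field $k'$. It is perfect and complete, and $\wp(F')\neq F'$. Put $K_i'=K_i\otimes_FF'$. Then $K_2'=F'((s^\QQ))$, and $K_1'$ is the union of a directed family of finite extensions of $F'((s))$ which contains all rational powers of $s$. We apply Proposition~\ref{prop:hahn} to $F'$, with $z\in F$. It shows that $\sigma$ holds in $K_2'$ and fails in $K_1'$.

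Finally, let $\omega_1,\dots,\omega_d$ be a basis of $\cO_{F'}$ over $\cO_F$. It is also a basis of $\cO_{K_i'}$ over $\cO_{K_i}$ for $i=1,2$. In this basis, the function $E$ is given by $d$ elements of $F\langle X_1,\dots,X_d\rangle$. So there is an $\cL_\an(F)$-sentence which holds in $K_i$ if and only if $\sigma$ holds in $K_i'$. This sentence distinguishes $K_1$ from $K_2$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:AKE} does not say that perfect complete fields are as badly behaved as imperfect ones. The field $K_1$ lacks one specific infinite sum of $p$-power roots. We do not know whether an Ax--Kochen--Ersov principle can be recovered for tame fields by requiring all such sums to exist.
\end{remark}

\end{document}
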